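\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\cs}[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{On the Knight--Xiao bounds for the $\zeta_3$-Pell equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K=\bQ(\zeta_3)$, and consider the cyclic cubic extensions of $K$ ramified only at primes of norm $1 \bmod 9$. A theorem of Knight and Xiao says that the proportion of these which contain a unit of relative norm $\zeta_3$ is asymptotically between $\prod_{j\ge1}(1+3^{-j})^{-1}$ and $3/4$. We give a short proof, in which both bounds come from the moments of a single statistic. It needs no genus theory, no governing fields and no large sieve.
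\end{abstract}

\maketitle

\section{Introduction}

The negative Pell equation $x^2-dy^2=-1$ asks for a unit of norm $-1$ in a real quadratic field. Stevenhagen \cite{Ste} predicted how often it is solvable in the absence of a local obstruction, Fouvry and Kl\"uners \cite{FK} bounded this proportion away from $0$ and $1$, and Koymans and Pagano \cite{KP} proved the prediction. Knight and Xiao \cite{KX} introduced a cubic analogue, which is our subject.

Let $\zeta=\zeta_3$, $K=\bQ(\zeta)$ and $\lambda=1-\zeta$. The \emph{$\zeta_3$-Pell equation} for $L=K(\sqrt[3]{\alpha})$ is
\[N_{L/K}(\ep)=\zeta,\qquad \ep\in\cO_L.\]
It has a local obstruction if a prime other than $\lambda$ whose norm is not $1\bmod 9$ ramifies in $L$. As in the main theorem of \cite{KX}, we also take $L/K$ to be unramified at $\lambda$. Thus, let $S(X)$ be the set of nontrivial $\alpha\in K^\times/K^{\times3}$ such that $L/K$ ramifies only at primes of norm $1\bmod 9$ and $N_{K/\bQ}(D_{L/K})<X$, where $D_{L/K}$ is the relative discriminant. Let $S^{\zeta_3}(X)$ be the subset on which the equation is solvable. Counting fields, or cube-free integers $\alpha$, would change both cardinalities by the same factor. Put
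\[\beta=\prod_{i\ge0}\bigl(1-3^{-2i-1}\bigr)=\prod_{j\ge1}\bigl(1+3^{-j}\bigr)^{-1}.\]

\begin{theorem}[Knight--Xiao]\label{main}
We have
\[\beta\le\liminf_{X\to\infty}\frac{|S^{\zeta_3}(X)|}{|S(X)|}\le\limsup_{X\to\infty}\frac{|S^{\zeta_3}(X)|}{|S(X)|}\le\frac34.\]
\end{theorem}

Our proof has three steps. In Sections \ref{symbols} and \ref{necessary} we define a number $W(\alpha)\in\{0,1,3,9,\dots\}$ by counting the solutions of a linear system over $\bF_3$, and we deduce from Hilbert's Theorem 90 that
\begin{equation}\label{sandwich}
W(\alpha)=1\ \Longrightarrow\ \text{the $\zeta_3$-Pell equation is solvable}\ \Longrightarrow\ W(\alpha)\ne0.
\end{equation}
In Section \ref{moments} we compute the moments of $W$. In Section \ref{proof} we read off that $W=1$ has density $\beta$ and that $W=0$ has density $1/4$. A comparison with the proof in \cite{KX} is given in Section \ref{diffs}.

Several of the ideas are older. The first implication in \eqref{sandwich} is equivalent to the R\'edei matrix criterion of \cite{KX}, and we prove it in the manner of Legendre and Dirichlet. The second is a cubic counterpart of the criteria of R\'edei and Scholz; see \cite{Lem} for all of these classical results. Our symbol $t$ is akin to the triple cubic residue symbols of \cite{AMM}. The use of moments, linked indices and maximal unlinked sets is due to Heath-Brown \cite{HB} and Fouvry--Kl\"uners \cite{FK4,FK}. Like Kane \cite{Kane} and Smith \cite{Smith}, we take the individual primes as variables.

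\section{Cubic symbols and balanced lifts}\label{symbols}

In this section we define $W$ and prove the first half of \eqref{sandwich}. We write $\|\cdot\|$ for the absolute norm.

\subsection{The family}
A prime of $K$ other than $\lambda$ has a unique generator of the form $\pi=1+3z$ with $z\in\cO_K$, and $\|\pi\|\equiv1+3\operatorname{Tr}z\pmod 9$. So $\|\pi\|\equiv1\pmod9$ if and only if $\pi\equiv1\pmod{\lambda^3}$. From now on $\pi$ and $\pi_i$ denote primes satisfying this congruence. Since $3=-\zeta^2\lambda^2$, we have
\begin{equation}\label{cube}
(1+\lambda z)^3=1+\lambda^3h(z),\qquad h\in\cO_K[z]\text{ monic},\quad h(z)\equiv z^3-z\pmod\lambda.
\end{equation}
Hence the cube root of an element that is $1\bmod\lambda^3$ generates an extension unramified at $\lambda$. The cube root of $\zeta$ does not. It follows that the elements of $S(X)$ are uniquely represented by the products
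\begin{equation}\label{alpha}
\alpha=\pi_1^{a_1}\cdots\pi_n^{a_n},\qquad n\ge1,\quad a_i=\pm1,\quad \|\pi_1\cdots\pi_n\|<Z:=X^{1/2},
\end{equation}
with distinct $\pi_i$, the relative discriminant being $(\pi_1\cdots\pi_n)^2$. We put $\theta=\sqrt[3]{\alpha}$ and let $\sigma$ be the automorphism of $L/K$ with $\theta^\sigma=\zeta\theta$.

\subsection{Cubic reciprocity in $\bQ(\zeta_9)$}
Let $\xi^3=\zeta$ and $F=\bQ(\xi)$. The ring $\cO_F=\bZ[\xi]$ is a principal ideal domain \cite[Theorem 11.1]{Was}. Its only prime above $3$ is $\fl=(1-\xi)$, and $\fl^3=(\lambda)$. The Galois group of $F/K$ is generated by $g\colon\xi\mapsto\zeta\xi$. In its group ring put
\[N=1+g+g^2,\qquad D=g^2-g,\]
so that
\begin{equation}\label{ring}
ND=0,\qquad D^2=N-3,\qquad (g-1)D=N-3g^2.
\end{equation}
Let $\cs{\cdot}{\cdot}$ be the cubic residue symbol of $F$. Since $g$ fixes $\zeta$, the symbol is unchanged when $g$ is applied to both entries. Call $\mu\in F^\times$ \emph{primary} if $\mu\equiv1\pmod\lambda$ in the completion $F_\fl$.

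\begin{lemma}\label{primary}
\begin{enumerate}
\item[(a)] Every fractional ideal of $F$ prime to $3$ has a primary generator.
\item[(b)] If $\mu$ is primary, then $\mu^g\equiv\mu$ and $\mu^N\equiv\mu^D\equiv1\pmod{\lambda^2}$.
\item[(c)] If $\mu,\nu$ are primary and coprime, and $\nu\equiv1$ or $\nu\equiv\mu\pmod{\lambda^2}$, then $\cs{\mu}{\nu}=\cs{\nu}{\mu}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\cO_F/\lambda=\bF_3[s]/(s^3)$ with $\xi=1+s$. The unit group of this ring is generated by $-1$, $1+s$ and $1-s$, which are the images of the global units $-1$, $\xi$ and $-1-\xi$.

(b) Write $\mu=1+\lambda z$. As $g$ acts trivially on $\cO_F/\lambda$, we get $\mu^g\equiv\mu\pmod{\lambda^2}$. Therefore $\mu^D\equiv1$ and $\mu^N\equiv\mu^3\equiv1$.

(c) By the power reciprocity law \cite[Theorem VI.8.3]{Neu}, the two symbols agree if the cubic Hilbert symbol $(\mu,\nu)$ of $F_\fl$ is trivial. The Hilbert symbol is bimultiplicative, $(x,x)=1$, and $(x,y)=1$ whenever $x+y$ is a nonzero cube; see \cite[Exercise 2]{CF} for these facts and for calculations like the following one.

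Replacing $\nu$ by $\nu/\mu$ if necessary, we may assume $\nu=1-b$ with $b\in\fl^6$. Multiplying $\mu$ by a power of the cube $\zeta=1-\lambda$, we may assume $\mu=1-a$ with $a\in\fl^4$, and the case $a=0$ is trivial. Then $\mu+a\nu=1-ab\equiv1\pmod{\lambda^3\fl}$, which is a cube by \eqref{cube} and Hensel's lemma. So $(\mu,a\nu)=1$. Also $(\mu,a)=1$, because $\mu+a=1$. Hence $(\mu,\nu)=1$.
\end{proof}

The primes $\pi$ are exactly those that split in $F/K$. Let $\cP$ be the set of primes of $F$ above them. The word \emph{conjugate} will always mean conjugate over $K$. For non-conjugate $\fp,\fq\in\cP$, choose a primary generator $\varpi$ of $\fp$ and define $w(\fp,\fq),\,t(\fp,\fq)\in\bF_3$ by
\[\zeta^{w(\fp,\fq)}=\cs{\varpi^N}{\fq},\qquad \zeta^{t(\fp,\fq)}=\cs{\varpi^D}{\fq}.\]
By Lemma \ref{primary}(b), $\varpi^N$ is the prime $\pi$ below $\fp$.

\begin{lemma}\label{rules}
These symbols do not depend on the choice of $\varpi$. The symbol $w$ is symmetric, $t$ is antisymmetric, and
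\[t(\fp^{g^y},\fq^{g^{y'}})=t(\fp,\fq)+(y-y')\,w(\fp,\fq),\qquad \cs{\varpi^D}{\fp}=1.\]
\end{lemma}

\begin{proof}
Let $\rho$ be a primary generator of $\fq$. Lemma \ref{primary} and invariance under $g$ give
\[\cs{\varpi^N}{\rho}=\cs{\rho}{\varpi^N}=\cs{\rho^N}{\varpi},\qquad
\cs{\varpi^D}{\rho}=\cs{\rho}{\varpi^D}=\cs{\rho^D}{\varpi}^{-1}.\]
This proves the independence and the two symmetries. For the first formula, invariance under $g$ reduces us to $y'=0$, and then we use $g^yD\equiv D+yN\pmod 3$, which follows from \eqref{ring}. The second holds because $\cs{\varpi^{g^2}}{\varpi}=\cs{\varpi}{\varpi^g}=\cs{\varpi^g}{\varpi}$, again by Lemma \ref{primary}.
\end{proof}

\subsection{Balanced lifts}
A \emph{lift} of the element \eqref{alpha} is a choice of a prime $\fp_i\in\cP$ above each $\pi_i$. We call it \emph{balanced} if
\[\sum_{j\ne i}a_j\,t(\fp_i,\fp_j)=0\qquad(1\le i\le n).\]
By Lemma \ref{rules}, this says that $\mu^D$ is a cube modulo every $\fp_i$, where $\mu$ is any primary generator of $\prod\fp_j^{a_j}$. Define
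\[W(\alpha)=\tfrac13\,\#\{\text{balanced lifts of }\alpha\}.\]

Fix any lift $(\fp_i)$, and write $w_{ij}=w(\fp_i,\fp_j)$ and $t_{ij}=t(\fp_i,\fp_j)$. For $y\in\bF_3^n$, the lift $(\fp_i^{g^{y_i}})$ is balanced if and only if
\begin{equation}\label{system}
\sum_{j\ne i}a_j\bigl(t_{ij}+(y_i-y_j)w_{ij}\bigr)=0\qquad(1\le i\le n).
\end{equation}
The homogeneous part of this linear system is given by a R\'edei matrix, and it vanishes on constant vectors. Hence $W(\alpha)\in\{0,1,3,9,\dots\}$.

\begin{theorem}\label{positive}
If $W(\alpha)=1$, then the $\zeta_3$-Pell equation is solvable.
\end{theorem}

\begin{proof}
Suppose it is not solvable, so that every unit of $L$ has relative norm $\pm1$. We will find a nonconstant solution of the homogeneous system, which rules out $W(\alpha)=1$.

Since $(\sigma-1)^3\in3\bZ[\sigma]$, the map $\sigma-1$ is not surjective on $\cO_L^\times/\text{torsion}\cong\bZ^2$. Choose a unit $\ep$ whose class lies outside the image, with its sign fixed so that $N_{L/K}(\ep)=1$. By Hilbert 90, $\ep=\gamma^{\sigma-1}$ with $\gamma\in L^\times$. The ideal $(\gamma)$ is $\sigma$-invariant. After scaling $\gamma$ by an element of $K^\times$, we therefore have $(\gamma)=\prod\fP_j^{a_jy_j}$, where $\fP_j^3=(\pi_j)$ and $y_j\in\bZ$. If $y$ were constant mod $3$, then $\gamma\in\theta^{y_1}K^\times\cO_L^\times$ and $\ep\in\zeta^{y_1}(\cO_L^\times)^{\sigma-1}$, contrary to the choice of $\ep$.

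Now $\gamma\theta^{-y_i}$ is a unit at the totally ramified prime $\fP_i$, so its norm is a cube modulo $\pi_i$. This norm is $\prod_{j\ne i}\pi_j^{a_j(y_j-y_i)}$ times a unit of $K$, and units of $K$ are cubes in $F$. Thus $\sum_{j\ne i}a_j(y_j-y_i)w_{ij}=0$ for every $i$.
\end{proof}

\section{A necessary condition}\label{necessary}

We turn to the second half of \eqref{sandwich}. The quadratic case shows what to look for (compare \cite{HW}). If $x^2+1=dy^2$ with $d$ odd, then $x+i=\mu z^2$ for a Gaussian integer $\mu$ of norm $d$. Subtracting the conjugate equation gives $\bar\mu\bar z^2\equiv(1-i)^2\pmod\mu$, so $\bar\mu$ is a square modulo $\mu$. Below, $F$ plays the role of $\bQ(i)$ and $\mu^D$ that of $\bar\mu$.

\begin{theorem}\label{negative}
If the $\zeta_3$-Pell equation is solvable, then $\alpha$ has a balanced lift.
\end{theorem}

\begin{proof}
Let $E=LF$. Its Galois group over $K$ is $\langle\sigma\rangle\times\langle g\rangle$, where $\sigma$ fixes $F$ and $g$ fixes $L$. Three primes of $E$ lie above each $\pi_i$, and these are all the primes ramified over $F$.

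Suppose $\ep\in\cO_L$ has relative norm $\zeta$. Then $N_{E/F}(\ep/\xi)=1$, so $\ep/\xi=\gamma^{\sigma-1}$ for some $\gamma\in E^\times$. The ideal $(\gamma)$ is $\sigma$-invariant and $F$ has class number one. Scaling by an element of $F^\times$, we may therefore assume that $\gamma$ has valuation $0$ or $\pm1$ at the primes above the $\pi_i$, and valuation $0$ elsewhere. Put
\[\mu=\theta\gamma^D.\]
Since $\gamma^{D(\sigma-1)}=\xi^{-D}=\zeta^{-1}$, we have $\mu\in F$. Moreover $\mu^N=\theta^3=\alpha$.

\emph{The element $\mu$ is primary.} The discriminants of $L/K$ and $F/K$ are coprime, so $\cO_E=\cO_L[\xi]$ and $g$ acts trivially on $\cO_E/\lambda$. Hence $\gamma^D\equiv1\pmod\lambda$ at every prime above $3$. The same holds for $\theta$, by \eqref{cube}.

\emph{The ideal $(\mu)$ comes from a lift.} For a prime $\fQ$ of $E$ above $\pi_i$, let $(m_0,m_1,m_2)$ be the valuations of $\gamma,\gamma^g,\gamma^{g^2}$ at $\fQ$. The three choices of $\fQ$ give the three cyclic shifts of one triple. For each of them, $v_\fQ(\mu)=a_i+m_2-m_1$ is divisible by $3$, because $\mu\in F$. The triples are therefore
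\[(0,-a_i,a_i),\qquad(-a_i,a_i,0),\qquad(a_i,0,-a_i),\]
and $v_\fQ(\mu)=3a_i,\,0,\,0$ respectively. Let $\fQ_i$ be the prime with the first triple, and $\fp_i$ the prime of $F$ below it. Then $(\mu)=\prod\fp_i^{a_i}$, and $\gamma$ is a unit at $\fQ_i$.

\emph{This lift is balanced.} Put $\kappa=N_{E/F}(\gamma)$. By \eqref{ring},
\[\kappa^D=N_{E/F}(\mu/\theta)=\mu^3/\alpha=\mu^{3-N}=\mu^{-D^2}.\]
So $u=\kappa\mu^D$ satisfies $u^D=1$, which means that $u\in K$. Both $\kappa$ and $\mu^D$ are units at each $\fp_i$, and at all primes not above any $\pi_i$. Hence $u$ is a unit of $K$, and so a cube in $F$. Finally, $\fQ_i$ is totally ramified over $\fp_i$, so the two have the same residue field and $\kappa\equiv\gamma^3\pmod{\fQ_i}$. Thus $\mu^D=u/\kappa$ is a cube modulo $\fp_i$.
\end{proof}

\section{Moments of $W$}\label{moments}

This section is devoted to the following result.

\begin{theorem}\label{moment}
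For every integer $k\ge1$,
\[\lim_{X\to\infty}\frac1{|S(X)|}\sum_{\alpha\in S(X)}W(\alpha)^k=M_k:=\prod_{i=0}^{k-2}(3^i+1).\]
\end{theorem}

We fix $k$ and take $X$ large. Implied constants, and a constant $\eta>0$ which may decrease from line to line, depend only on $k$.

The one analytic result we quote is the prime ideal theorem for the fixed field $F$, with and without a character. Without a character it says that $\cP$ has $\operatorname{li}y+O(y/\log^2y)$ elements of norm at most $y$; there are a third as many primes $\pi$. For a ray class character $\chi$ of $F$ of order $3$ and modulus $\ff$, it says that for $y\ge2$,
\begin{equation}\label{pnt}
\sum_{\|\fp\|\le y}\chi(\fp)\log\|\fp\|\ll y\exp\Bigl(\frac{-\eta\log y}{\sqrt{\log y}+\log\|\ff\|}\Bigr)\log^4(y\|\ff\|).
\end{equation}
See \cite[Theorems 5.13 and 5.35]{IK}. There is no exceptional zero, as $\chi$ is not real.

\subsection{Colouring the primes}
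We count the solutions of \eqref{system} with additive characters. Multiplying the $i$th equation by $a_ix_i$ and using the symmetries of $w$ and $t$, we get
\begin{equation}\label{fourier}
3W(\alpha)=3^{-n}\sum_{x,y\in\bF_3^n}\ \prod_{i<j}\zeta^{a_ia_j((x_i-x_j)(y_i-y_j)w_{ij}+(x_i-x_j)t_{ij})}.
\end{equation}
To write down the $k$th power, let $V=\bF_3^k\times\bF_3^k$, with the quadratic form $Q(\mathbf x,\mathbf y)=\mathbf x\cdot\mathbf y$ and the linear form $\ell(\mathbf x,\mathbf y)=\mathbf x\cdot(1,\dots,1)$. The set of \emph{colours} is $C=\{\pm1\}\times V$. For colours $c=(a,v)$ and $c'=(a',v')$, put
\[[\fp,\fq]_{c,c'}=\zeta^{r\,w(\fp,\fq)+s\,t(\fp,\fq)},\qquad r=aa'Q(v-v'),\quad s=aa'\ell(v-v').\]
Note that $[\fp,\fq]_{c,c'}=[\fq,\fp]_{c',c}$. We call $c$ and $c'$ \emph{linked} if $(r,s)\ne(0,0)$.

A \emph{configuration} $\Gamma$ is a set of $n=n(\Gamma)\ge1$ pairwise non-conjugate primes $\fp_i\in\cP$, each with a colour $c_i$, such that $\|\Gamma\|:=\prod\|\fp_i\|<Z$. Its weight is
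\[\wt(\Gamma)=\delta^n\prod_{i<j}[\fp_i,\fp_j]_{c_i,c_j},\qquad\delta=3^{-k-1}.\]
Raising \eqref{fourier} to the $k$th power and averaging over the $3^n$ lifts of $\alpha$ gives
\begin{equation}\label{expand}
\sum_{\alpha\in S(X)}(3W(\alpha))^k=\sum_\Gamma\wt(\Gamma).
\end{equation}
The main term will come from the maximal sets of pairwise unlinked colours, which we call \emph{blocks}.

\begin{lemma}\label{blocks}
There are $3^kM_k$ blocks, and each has $b:=2\cdot3^k$ elements.
\end{lemma}

\begin{proof}
Linking ignores the signs and is invariant under translation in $V$. Take a pairwise unlinked subset of $V$ containing $0$. Its elements satisfy $Q(v)=Q(v')=Q(v-v')=0$, so its span is totally isotropic. The form $\ell$ is the pairing with the isotropic vector $v_0=(\mathbf 0,(1,\dots,1))$, so the span stays totally isotropic when $v_0$ is adjoined. Conversely, a totally isotropic subspace containing $v_0$ is pairwise unlinked. The blocks are therefore the sets $\{\pm1\}\times(v+H)$, with $H$ a maximal totally isotropic subspace containing $v_0$. By Witt's theorem $\dim H=k$, so $H$ has $3^k$ elements and $3^k$ cosets.

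Let $I_m$ be the number of maximal totally isotropic subspaces of the split quadratic space of dimension $2m$. This space has $(3^m-1)(3^{m-1}+1)$ nonzero isotropic vectors $v$. Passing to $v^\perp/\langle v\rangle$ shows that each lies in $I_{m-1}$ of the subspaces. Double counting gives $I_m=(3^{m-1}+1)I_{m-1}$, so there are $I_{k-1}=M_k$ choices of $H$.
\end{proof}

\subsection{Levels and types}
Put $J=4|C|+1$ and $T=(\log Z)^{1/J}$. A prime $\fp\in\cP$ of norm less than $Z$ has \emph{level} $j\in\{0,\dots,J-1\}$ if
\[T^j\le\log\|\fp\|<T^{j+1}.\]
The sum of $1/\|\fp\|$ over any one level is $\log T+O(1)$. The \emph{type} of a configuration is the set of pairs (colour, level) of its primes. There are $O(1)$ types, and we write $\Sigma(\tau)$ for the contribution of the type $\tau$ to \eqref{expand}. Small types are negligible without any cancellation.

\begin{lemma}\label{small}
We have $|S(X)|\gg Z(\log Z)^{-1/3}$. If $|\tau|<bJ$, then $\Sigma(\tau)=o(|S(X)|)$.
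\end{lemma}

\begin{proof}
Give each square-free product $d$ of primes $\pi$ of norm at most $Z^{1/4}$ the mass $2^{\omega(d)}/\|d\|$, where $\omega$ counts prime factors. The total mass is $\prod(1+2/\|\pi\|)\asymp(\log Z)^{2/3}$. The mean of $\log\|d\|$ is $\sum2\log\|\pi\|/(\|\pi\|+2)\sim\frac16\log Z$. By Markov's inequality, the $d$ with $\|d\|\le Z^{1/3}$ carry at least a third of the mass. For each such $d$ there are $\gg Z/(\|d\|\log Z)$ primes $\pi$ with $Z^{1/2}<\|\pi\|<Z/\|d\|$, and each product $d\pi$ gives $2^{\omega(d)+1}$ elements of $S(X)$. This proves the first claim.

For the second we use a standard device (see \cite[Theorem 01]{HT}). Let $f$ be the multiplicative function, supported on square-free products of primes in $\cP$ of norm less than $Z$, with $f(\fp)=\delta\,\#\{c:(c,j)\in\tau\}$ for $\fp$ of level $j$. Then $|\Sigma(\tau)|\le\sum_{\|\fd\|<Z}f(\fd)$. Since $\log Z\le Z/\|\fd\|+\sum_{\fp\mid\fd}\log\|\fp\|$ and $f(\fp)\ll1$, we have
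\begin{align*}
\log Z\sum_{\|\fd\|<Z}f(\fd)&\ll\sum_{\|\fd\|<Z}f(\fd)\Bigl(\frac Z{\|\fd\|}+\sum_{\|\fp\|<Z/\|\fd\|}\log\|\fp\|\Bigr)\\
&\ll Z\prod_\fp\Bigl(1+\frac{f(\fp)}{\|\fp\|}\Bigr)\ll ZT^{\delta|\tau|}.
\end{align*}
As $\delta b=2/3$ and $|\tau|\le bJ-1$, this gives $\Sigma(\tau)\ll Z(\log Z)^{-1/3}T^{-\delta}$.
\end{proof}

\subsection{Cancellation}
For fixed $\fq,c,c'$, the function $\fp\mapsto[\fp,\fq]_{c,c'}$ is the restriction to $\cP$ of
\[(\mu)\longmapsto\cs{\mu^{rN+sD}}{\fq}=\cs{\mu}{\fq}^{r}\cs{\mu}{\fq^g}^{r+s}\cs{\mu}{\fq^{g^2}}^{r-s}\qquad(\mu\text{ primary}).\]
By Lemma \ref{primary} this expression is trivial on primary units, and so it defines a ray class character modulo $\lambda\fq^N$. Consider a nonempty product of such characters or their inverses, with pairwise non-conjugate $\fq$ and with linked colours in each factor. By the Chinese remainder theorem it is nontrivial, and so has order $3$.

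We will apply \eqref{pnt} in the following form. Suppose that $\chi$ has order $3$ and modulus $\ff$, that $e^{T^2}\le P\le Z$, and that $\log\|\ff\|\ll T^{-1}\log P$. Then for every interval $I\subset[1,P]$,
\begin{equation}\label{saving}
\sum_{\fp\in\cP,\ \|\fp\|\in I}\chi(\fp)\ll Pe^{-\eta T}.
\end{equation}
Indeed, the primes outside $\cP$ and those of norm below $\sqrt P$ contribute $O(\sqrt P)$. For $\sqrt P\le y\le P$ the right side of \eqref{pnt} is $O(ye^{-\eta T}T^{4J})$, and partial summation gives \eqref{saving}. We also record the crude bound
\begin{equation}\label{crude}
1+\sum_\Gamma\frac{2^{n(\Gamma)}}{\|\Gamma\|}\le\prod_{\|\fp\|<Z}\Bigl(1+\frac{2|C|}{\|\fp\|}\Bigr)\le T^{O(1)}.
\end{equation}

Say that a colour is \emph{spread} in $\tau$ if it occurs there with at least five levels.

\begin{lemma}\label{cancel}
If a colour $c$ is spread in $\tau$ and is linked to some colour occurring in $\tau$, then $\Sigma(\tau)\ll Ze^{-\eta T}$. In particular, $\Sigma(\tau)=o(|S(X)|)$.
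\end{lemma}

\begin{proof}
\emph{Case 1: some $(c',j')\in\tau$ has $c'$ linked to $c$ and $j'\ge1$.} Choose $(c,j)\in\tau$ with $j\notin\{0,j'-1,j',j'+1\}$. We make no further use of $c$ being spread, so we may exchange the two pairs if necessary and assume that $j'\ge1$ and $j\ge j'+2$.

Write each configuration of type $\tau$ in all possible ways as $\Gamma_0\cup\{\fp,\fq\}$, where $\fp$ has colour $c$ and level $j$, and $\fq$ has colour $c'$ and level $j'$. Divide its weight by the number of ways. This number and the type are both determined by $\Gamma_0$. Hence, with $Y=Z/\|\Gamma_0\|$,
\[|\Sigma(\tau)|\le\sum_{\Gamma_0}\Bigl|\sum_{\|\fp\fq\|<Y}A_\fp B_\fq[\fp,\fq]_{c,c'}\Bigr|.\]
Here $\fp$ and $\fq$ run over the levels $j$ and $j'$, so they are automatically non-conjugate. The coefficients depend on $\Gamma_0$, vanish on conjugates of its primes, and have absolute value at most $1$.

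Split the inner sum into $O(T^J)$ pieces with $R\le\|\fq\|<2R$, where $T^{j'}\le\log R<T^{j'+1}$, and put $P=Y/R$. If a piece is not empty, then $\log P\ge T^j\ge T\log R\ge T^2$. By Cauchy--Schwarz in $\fp$, the square of its absolute value is
\[\ll P\sum_{\fq,\fq'}\Bigl|\sum_{\|\fp\|<Y/\max(\|\fq\|,\|\fq'\|)}[\fp,\fq]_{c,c'}\overline{[\fp,\fq']_{c,c'}}\Bigr|\ll P\bigl(RP+R^2Pe^{-\eta T}\bigr),\]
where $\fp$ still has level $j$. We have bounded the $O(R)$ equal or conjugate pairs $\fq,\fq'$ trivially, and applied \eqref{saving} with $\|\ff\|\ll R^6$ to the others. As $R\ge e^T$, each piece is $O(Ye^{-\eta T})$. Summing over the pieces, and over $\Gamma_0$ by \eqref{crude}, finishes this case.

\emph{Case 2: the colours linked to $c$ occur in $\tau$ only with level $0$.} By \eqref{crude}, the configurations with $n(\Gamma)>T$ contribute at most $Z2^{-T}T^{O(1)}$, and we discard them. Choose $(c,j)\in\tau$ with $j\ge3$. As before, write the remaining configurations as $\Gamma_0\cup\{\fp\}$, with $\fp$ of colour $c$ and level $j$, and put $Y=Z/\|\Gamma_0\|$.

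For fixed $\Gamma_0$, the weight is a constant of absolute value at most $1$ times $\chi(\fp)$, where $\chi$ is the product of the characters attached to the primes of $\Gamma_0$ whose colour is linked to $c$. There are between $1$ and $T$ such primes, all of level $0$. So $\chi$ has order $3$ and $\log\|\ff\|\ll T^2$. The prime $\fp$ runs over level $j$ subject to $\|\fp\|<Y$, omitting at most $3T$ conjugates of primes of $\Gamma_0$. If this range is not empty, then $\log Y\ge T^3$, and \eqref{saving} with $P=Y$ bounds the sum over $\fp$ by $O(Ye^{-\eta T})$. We conclude by \eqref{crude} again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moment}]
Let $\tau$ be a type covered by neither Lemma \ref{small} nor Lemma \ref{cancel}, and let $U$ be its set of spread colours. Then
\[bJ\le|\tau|\le J|U|+4|C|<J(|U|+1),\]
so $|U|\ge b$. No member of $U$ is linked to a colour occurring in $\tau$. By Lemma \ref{blocks}, $U$ is a block, and by maximality no other colour occurs. Thus $\tau=U\times\{0,\dots,J-1\}$.

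Now fix a block $U$. The configurations with all colours in $U$ have total weight exactly $|S(X)|$, since each set $\{\pi_1,\dots,\pi_n\}$ contributes $(3b\delta)^n=2^n$. Their types are subsets of $U\times\{0,\dots,J-1\}$, and Lemma \ref{small} applies to the proper subsets. So the full type contributes $(1+o(1))|S(X)|$. Summing over the blocks, we find that \eqref{expand} equals $(3^kM_k+o(1))|S(X)|$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

To pass from moments to densities we use the entire function
\[\Phi(z)=\prod_{j\ge1}(1+3^{-j}z)=\sum_{m\ge0}d_mz^m.\]
It satisfies $\Phi(1)=1/\beta$ and $\Phi(3z)=(1+z)\Phi(z)$. The latter equation gives $d_m=\prod_{j=1}^m(3^j-1)^{-1}$.

\begin{proof}[Proof of Theorem \ref{main}]
Every sequence $X\to\infty$ has a subsequence along which the distribution of $W$ on $S(X)$ converges pointwise to a measure $\bP$ on $\Omega=\{0,1,3,9,\dots\}$. By Theorem \ref{moment} each moment of $W$ stays bounded, so each power of $W$ is uniformly integrable. Hence $\bP$ is a probability measure with moments $M_k$.

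These moments determine $\bP(0)$ and $\bP(1)$. Indeed, for $z\in\Omega$ we have
\[\mathbf 1_{z=0}=\Phi(-3z),\qquad\mathbf 1_{z=1}=z\,\Phi(-z)/\Phi(-1).\]
Since $d_m\ll3^{-m(m+1)/2}$ and $M_m\ll3^{(m-1)(m-2)/2}$, both $3^md_mM_m$ and $d_mM_{m+1}$ are $O(3^{-m})$. So the two power series may be integrated term by term.

On the other hand, put
\[\bP_*(0)=\tfrac14,\qquad\bP_*(3^m)=\beta\,3^{-m}d_m\quad(m\ge0).\]
This is a probability measure on $\Omega$, because $\beta\Phi(1/3)=3/4$. For $k\ge1$ its $k$th moment is $\beta\Phi(3^{k-1})=M_k$. Therefore $\bP(0)=1/4$ and $\bP(1)=\beta$, whichever subsequence was taken.

Thus the proportion of $\alpha\in S(X)$ with $W(\alpha)=1$ tends to $\beta$, and the proportion with $W(\alpha)\ne0$ tends to $3/4$. By Theorems \ref{positive} and \ref{negative}, the set $S^{\zeta_3}(X)$ contains the first of these sets and is contained in the second.
\end{proof}

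\section{Differences from the earlier proof}\label{diffs}

The only earlier proof of Theorem \ref{main} that we know of is the one in \cite{KX}. On the algebraic side, it describes the class group of $L$ by genus theory and then constructs governing fields, whose degree grows exponentially with the number of primes dividing $\alpha$. Here the class group of $L$ never appears, and the obstruction is an explicit residue symbol in the single field $\bQ(\zeta_9)$.

On the analytic side, \cite{KX} needs two equidistribution theorems. The first uses a large sieve type bound for cubic symbols, the Selberg--Delange method and the rank distribution of random symmetric matrices. The second uses a Chebotarev theorem that is uniform in the governing field. Theorem \ref{moment} replaces both. The levels are what make a large sieve unnecessary: a bilinear sum is estimated only when one prime is so much larger than the other that the prime ideal theorem applies.

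We have not treated the extensions ramified at $\lambda$, which are the subject of a separate result in \cite[Section 6]{KX}.

\end{document}
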